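\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{te}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\VV{{\mathbb V}}
\def\NN{{\mathbb N}}
\def\ML{{\mathcal L}}
\def\COV{{\mathbb{COV}}}
\def\1{{\mathbf 1}}
\allowdisplaybreaks

\begin{document}

\title{Optimal Gaussian approximation of the external and internal lengths of the evolving Kingman coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dahmer and Kersting showed that the centred and rescaled external length of the evolving Kingman $n$-coalescent converges in finite-dimensional distributions to a stationary Gaussian process. We prove convergence of the paths and determine its speed. On a window of $T\ge1$ generations the Prokhorov distance in the supremum norm has exact order $\min\{1,(T/\log n)^{1/3}\}$, so the approximation holds if and only if $T=o(\log n)$. This follows from a coupling whose error has optimal tails. We obtain matching upper and lower bounds also for the length of every order $i\le\sqrt n$, and deduce functional limit theorems throughout the range $i=o(\sqrt n)$. The limiting processes solve an infinite system of Ornstein--Uhlenbeck equations. In particular the limit of the external length is a semimartingale, which answers a question of Dahmer and Kersting.
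\end{abstract}

\section{Introduction and main results}

The genealogy of a neutral population of size $n$ is commonly modelled by Kingman's $n$-coalescent \cite{Ki82}. In this random tree $k$ lineages persist for an exponential time $X_k$ of rate $\binom k2$, after which a uniformly chosen pair of them merges. Suppose that the population follows the stationary Moran model: for each ordered pair $(u,v)$ of distinct individuals, at rate $\frac12$, a child of $u$ takes the place of $v$. The genealogies at the different times then form the \emph{evolving Kingman coalescent} \cite{PWW11}.

A branch has \emph{order} $i$ if it carries $i$ leaves. We write $\ML^{n,i}_t$ for the total length of the branches of order $i<n$ at time $t$, and $\ML^n_t=\ML^{n,1}_t$ for the \emph{external length}. These lengths govern the site frequency spectrum, and $\EE\ML^{n,i}_t=2/i$ \cite{Fu95}.

At a fixed time, asymptotic normality is due to Janson and Kersting \cite{JK11} for the external length and to Dahmer and Kersting \cite{DK15} for finitely many fixed orders. For the evolving tree, Dahmer and Kersting \cite{DK17} proved that
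\begin{equation}\label{fdd}
\Big(\sqrt{\frac n{4\log n}}\,\big(\ML^n_{t/n}-2\big)\Big)_{t\in\RR}\stackrel{f.d.d.}{\longrightarrow}\ML ,
\end{equation}
where $\ML$ is the continuous, centred, stationary Gaussian process with $\COV(\ML_0,\ML_t)=(2/(2+|t|))^2$. Here $t$ counts generations. The survey \cite[Theorem 5.3]{KW20} records the result in the same form, and we know of no proof of tightness. For the total tree length, convergence of paths holds on the original time-scale \cite{PWW11} and the limit is not a semimartingale \cite{DKW14}. Whether $\ML$ is one was left open in \cite{DK17}. For evolving Beta-coalescents the finite-dimensional limits are stable moving averages \cite{KSW14}.

Our first theorem replaces \eqref{fdd} by a pathwise approximation which is optimal up to constants. Throughout, $c,C$ are positive absolute constants and $n\ge n_0$ for an absolute constant $n_0$.

\begin{te}\label{T1}
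The processes $\ML^n$ and $\ML$ can be coupled such that for all $T\ge1$ and $x>0$
\[
\PP\Big(\sup_{0\le t\le T}\Big|\sqrt n\,\big(\ML^n_{t/n}-2\big)-\sqrt{4\log n}\;\ML_t\Big|>x\Big)\le C\,\frac T{x^2}.
\]
Under every coupling this probability is at least $c\min\{1,T/x^2\}$ for all $T\ge1$ and $0<x\le\sqrt n$.
\end{te}

This is the case $I=\{1\}$ of a result for orders which may grow with $n$. Let $p_t(i,j)$ be the transition probabilities of the critical branching process which jumps from $k$ to each of $k\pm1$ at rate $k/2$. Let $G=(G^i_t)_{i\in\NN,t\in\RR}$ be the continuous centred Gaussian field with
\begin{equation}\label{cov}
\COV(G^i_s,G^j_t)=p_{t-s}(i,j),\qquad s\le t .
\end{equation}
It is constructed in Section \ref{S3}, and $G^1$ has the law of $\ML$. For $1\le i\le\sqrt n$ and $T\ge1/i$ put
\[
\lambda:=4\log\frac n{i^2},\qquad R:=\sqrt{iT}+T .
\]
A branch keeps the order $i$ for about $1/i$ generations, so this is the natural unit of time.

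\begin{te}\label{T2}
{\rm(i)} Let $I$ be a set of orders $i\le\sqrt n$ which meets at most $r$ of the intervals $[2^m,2^{m+1})$. The evolving $n$-coalescent and $G$ can be coupled such that for all $i\in I$, $T\ge1/i$ and $x>0$
\begin{equation}\label{main}
\PP\Big(\sup_{0\le t\le T}\Big|\sqrt n\,\Big(\ML^{n,i}_{t/n}-\frac2i\Big)-\sqrt\lambda\;G^i_t\Big|>x\Big)\le C\log(2r)\,\frac R{x^2}.
\end{equation}
{\rm(ii)} Under every coupling this probability is at least $c\min\{1,R/x^2\}$ for all $i\le\sqrt n$, $T\ge1/i$ and $0<x\le\sqrt n$.
\end{te}

The two bounds match for any single order and for any bounded number of orders. A coupling of all orders at once costs a factor of order $\log\log n$ in \eqref{main}. We do not know whether this factor is needed.

For two processes let $\pi_T$ be the infimum of all $\varepsilon>0$ such that, under some coupling, their supremum distance on $[0,T]$ exceeds $\varepsilon$ with probability at most $\varepsilon$. This is the coupling form of the Prokhorov distance. For $i<\sqrt n$ set $\widehat\ML^{n,i}_t:=\sqrt{n/\lambda}\,(\ML^{n,i}_{t/n}-2/i)$.

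\begin{cor}\label{C1}
For $1\le i<\sqrt n$ and $T\ge1/i$ we have, up to absolute constant factors,
\[
\pi_T\big(\widehat\ML^{n,i},G^i\big)\asymp\min\Big\{1,\Big(\frac{\sqrt{iT}+T}{\log(n/i^2)}\Big)^{1/3}\Big\}.
\]
For the external length the distance tends to $0$ if and only if $T=o(\log n)$. For $T=1/i$ it tends to $0$ if and only if $i=o(\sqrt n)$.
\end{cor}

\begin{cor}\label{C2}
The following limits hold in distribution in the Skorokhod topology as $n\to\infty$.

{\rm(i)} For fixed $m$, $(\widehat\ML^{n,1},\dots,\widehat\ML^{n,m})\to(G^1,\dots,G^m)$.

{\rm(ii)} If $i\to\infty$ and $i=o(\sqrt n)$, then $(\widehat\ML^{n,i}_{t/i})_{t\in\RR}$ converges to the continuous, centred, stationary Gaussian process with covariance function $e^{-|t|}I_0(t)$, where $I_0$ is the modified Bessel function.
\end{cor}

Beyond $\sqrt n$ there is nothing left to average, since the mean number $2n/(i(i+1))$ of branches of order $i$ is then less than $2$. The construction of $G$ also shows that $\ML$ is a semimartingale with quadratic variation $2t$ (Proposition \ref{OU}).

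\bigskip\noindent
We now describe the proof. The vector of all lengths satisfies a linear equation driven by a jump martingale. We approximate this martingale and then solve the equation.

The input on the tree at a fixed time is collected in Section \ref{S2}. It comes from the construction of the coalescent by merging neighbouring blocks \cite{Ki82}, \cite[Section 4.2]{Al99}. After multiplication by $\sqrt n$, the lengths of order $k$ which exceed $k/\sqrt n$ have approximately the intensity $8y^{-3}dy$. For $k=1$ this intensity, and the different roles of the lengths below and above $1$, were found in \cite{JK11}. The lengths below $1$ produce the variance $\int_{i/\sqrt n}^18y^{-1}dy=\lambda$.

The kernel of the linear equation is the transition function of a family size. Comparing family sizes with a critical branching process is an idea from \cite{DK17}, as is the splitting of the tree at a fixed time in the past. Section \ref{S3} gives the comparison in the form of energy estimates.

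The main step, in Section \ref{S4}, couples the jumps of the martingale with a Poisson process. Coupling martingales by transporting their intensity measures is an established technique, see for example \cite{FGM,KL25}. The difficulty here is that one reproduction event changes the orders of about $\log n$ branches at once. We select at most one of them by a priority rule and show that the others cost only a bounded variance. This leaves independent one-dimensional noises, to which a theorem of Sakhanenko applies.

Section \ref{S5} treats the long branches. They cause the error $R/x^2$ and also give the lower bound. The pieces are assembled in Section \ref{S6}. The limit theorems of \cite{JK11,DK15,DK17} are not used.

\medskip
{\it Notation.} We write $a\ll b$ or $b\gg a$ if $a\le Cb$, with a subscript if $C$ depends on a parameter. The norm in $L^q(\PP)$ is $\|\cdot\|_q$, the norm in $\ell^q(\NN)$ is $|\cdot|_q$, and $(m)_q$ is a falling factorial. Functions on $\NN$ are extended by $f(0)=0$, and for $k\ge1$
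\[
\nabla_\sigma f(k):=f(k+\sigma)-f(k),\qquad \Delta f:=\nabla_1f+\nabla_{-1}f,\qquad \Gamma f:=(\nabla_1f)^2+(\nabla_{-1}f)^2 .
\]
The letter $i$ denotes an order $i\le\sqrt n$, and $\omega_k:=1+|\log(k/i)|$.

From now on time is measured in generations, so each event $(u,v)$ has rate $1/(2n)$. The \emph{height} of a point of the tree is $\sqrt n$ times its distance from the leaves below it. An ancestor who lived $s$ generations ago thus has height $s/\sqrt n$. We put $Y^i_t:=\sqrt n\,\ML^{n,i}_{t/n}$.

We use two standard moment inequalities. The first holds for independent centred variables and $q\ge2$, the second for a martingale $M$ started at $0$ with jumps bounded by $b$:
\begin{equation}\label{BDG}
\Big\|\sum_m\xi_m\Big\|_q^2\ll_q\sum_m\|\xi_m\|_q^2,\qquad\qquad
\Big\|\sup_{s\le t}|M_s|\Big\|_4^2\ll\|\langle M\rangle_t\|_2+b^2 .
\end{equation}

\section{The initial and final heights of branches}\label{S2}

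In this section time is fixed. We identify a branch with the set $A$ of its leaves, and sums over $A$ run over the branches of the tree. The branch $A$ extends from its initial height $b_A$ to its final height $h_A$. Its length below height $\ell$ is
\[
z_A^\ell:=h_A\wedge\ell-b_A\wedge\ell .
\]

Let $\tau_j:=X_{j+1}+\dots+X_n$ for $j\ge1$, and $\tau_0:=\infty$. For $1\le j\le n$, by \eqref{BDG},
\begin{equation}\label{tau}
\EE\tau_j=\frac2j-\frac2n,\qquad\|\tau_j-\EE\tau_j\|_q\ll_qj^{-3/2}.
\end{equation}
Place the leaves on a circle in uniform random order and put a \emph{tooth} into each of the $n$ gaps. The teeth $a$ carry independent uniform variables $\xi_a$ on $(0,1)$, independent of everything else. If $\xi_a$ is the $j$-th smallest of them, then $a$ has \emph{rank} $j$ and height $H_a:=\sqrt n\,\tau_{j-1}$. The teeth higher than $y$, whose number we call $J(y)$, cut the circle into the blocks at height $y$.

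This is the $n$-coalescent. Indeed, given the partitions so far, the cyclic order of the blocks is uniform. Removing a uniformly chosen tooth therefore merges a uniformly chosen pair.

An arc $A$ of $k<n$ leaves has two outer and $k-1$ inner teeth. It is a branch if and only if both outer teeth are higher than all inner ones. In that case $h_A$ is the smaller outer height and $b_A$ is the largest inner height, or $0$ if $k=1$. The \emph{ideal heights}
\[
\eta_a:=\frac2{\sqrt n\,\xi_a}
\]
are independent and are ordered in the same way as the $H_a$. We define $\eta_A$ and $\beta_A$ from them as $h_A$ and $b_A$ were obtained from the $H_a$.

\begin{lm}\label{teeth}
{\rm(i)} For $q\ge2$ and $y>0$, the probability that $q$ given distinct teeth are all higher than $y$ is $\ll_q(y\sqrt n)^{-q}$. Moreover $\EE(J(y))_q\ll_q(\sqrt n/y)^q$.

{\rm(ii)} Outside an event of probability $\ll n^{-10}$, all teeth satisfy
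\[
|H_a\wedge2-\eta_a\wedge2|\le2n^{-1/2}+n^{-1/8}(\eta_a\wedge2).
\]
\end{lm}

\begin{proof}
(i) Put $t=y/\sqrt n$. By \eqref{tau}, $\PP(J(y)>j)=\PP(\tau_j>t)\ll_q\min\{1,(jt)^{-q-1}\}$. Hence
$\EE(J(y))_q\le\sum_{j\ge1}qj^{q-1}\PP(J(y)>j)\ll_qt^{-q}$.
The probability in question equals $\EE(J(y))_q/(n)_q$.

(ii) Let $a$ be the tooth of rank $j\ge j_0:=\lceil\sqrt n/2\rceil$. Both $j(\tau_{j-1}+2/n)/2$ and $n\xi_a/j$ have $L^q$-distance $\ll_qj^{-1/2}\ll n^{-1/4}$ from $1$. Taking $q$ large we see that, outside an event of probability $\ll n^{-10}$, both are within $n^{-1/7}$ of $1$ for all $j\ge j_0$. Their product is $(H_a+2n^{-1/2})/\eta_a$, which gives the claim for these ranks. At rank $j_0$ both $H_a$ and $\eta_a$ are close to $4$, so at smaller ranks both exceed $2$.
\end{proof}

Let $N_k(y)$ and $\widehat N_k(y)$ be the numbers of branches of order $k$ with $\eta_A>y$ and with $h_A>y$, respectively. Let $\kappa_A\ge1$ be the number of branches $A'\subseteq A$ with $|A'|>|A|/2$.

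\begin{lm}\label{count}
Let $k<n$ and $q\in\NN$.

{\rm(i)} If $N$ counts the branches of order $k$ with $(\beta_A,\eta_A)$ in a given Borel set, then $\VV N\le3\,\EE N$ and $\|N\|_q\ll_q1+\EE N$.

{\rm(ii)} $\EE\big(\lceil\widehat N_k(y)/3\rceil\big)_q\ll_qy^{-2q}$ for all $y>0$.

{\rm(iii)} If $x_A\ge0$ is a function of $(b_A,h_A,\beta_A,\eta_A)$, then $\big\|\sum_{|A|=k}\kappa_A^4x_A\big\|_q\ll_q\big\|\sum_{|A|=k}x_A\big\|_q$.
\end{lm}

\begin{proof}
Write $N$ as a sum of indicators over the $n$ arcs of size $k$. Two different overlapping arcs cannot both be branches. Disjoint non-adjacent arcs have no tooth in common, so their indicators are independent. An arc is adjacent to at most two others. This gives the bound on the variance.

Among $N$ disjoint arcs one can find $\lceil N/3\rceil$ pairwise non-adjacent ones. Counting ordered $q$-tuples of non-adjacent arcs gives $\EE(\lceil N/3\rceil)_q\le(\EE N)^q$, and (i) follows. The same count gives (ii), by Lemma \ref{teeth}(i) applied to the $2q$ outer teeth.

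For (iii) note that permuting the inner teeth of a branch of order $k$ changes neither the set of branches of order $k$ nor the $x_A$. Condition on everything except these arrangements, which are then uniform. The branches counted by $\kappa_A$ arise by splitting repeatedly at the highest inner tooth and keeping the larger part. The position of each split is uniform, so with conditional probability at least $\frac12$ the size drops to at most $\frac34$ of its value. Three such steps bring it below $|A|/2$. Thus the conditional moments of $\kappa_A$ are bounded, and the conditional Minkowski inequality gives (iii).
\end{proof}

With $p=\min\{1,2/(y\sqrt n)\}$ we have $\EE N_k(y)=n\int_0^p2\xi(1-\xi)^{k-1}d\xi$. In particular the mean number of branches of order $k$ is $2n/(k(k+1))$, and
\begin{equation}\label{mean}
\EE N_k(y)\le\min\{4y^{-2},2nk^{-2}\}.
\end{equation}
Using $(1-\xi)^{k-1}\ge1-kp$ and Lemma \ref{count}(i) we also get
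\begin{equation}\label{conc}
\big\|N_k(y)-4y^{-2}\big\|_2\ll\frac1y+\frac k{\sqrt n\,y^3},\qquad y\ge\frac2{\sqrt n}.
\end{equation}

\begin{lm}\label{len}
Let $k<n$, $\theta\ge2k/\sqrt n$ and $\zeta_A:=\eta_A\1_{\{\theta<\eta_A\le1\}}$. For $\frac12\le\ell\le2$
\[
\Big\|\sum_{|A|=k}\kappa_A^2(z_A^\ell-\zeta_A)^2\Big\|_2\ll\log\frac{\theta\sqrt n}k .
\]
Moreover $\big\|\sum_{|A|=k}\kappa_A^2(z_A^\ell)^2\big\|_2\ll\log n$ for $0\le\ell\le2$.
\end{lm}

\begin{proof}
By Lemma \ref{count}(iii) we may drop $\kappa_A$. The sum is then at most $4n$, so the exceptional event of Lemma \ref{teeth}(ii) is negligible. Outside it,
\[
|z_A^\ell-\zeta_A|\le4n^{-1/2}+n^{-1/8}(\eta_A\wedge2)+(\eta_A\wedge\theta\wedge2)+2(\beta_A\wedge2)+2\cdot\1_{\{\eta_A>1/2\}} .
\]
We square the five terms and sum over $A$. The first and the last give an $L^2$-norm $\ll1$. For $d\le2$, Lemma \ref{count}(i) and \eqref{mean} yield
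\[
\Big\|\sum_{|A|=k}(\eta_A\wedge d)^2\Big\|_2\le\int_0^d2y\,\|N_k(y)\|_2\,dy\ll1+\log_+\frac{d\sqrt n}k ,
\]
which covers the second and third terms. A branch with $\beta_A>y$ has three teeth of ideal height above $y$. The mean number of such branches is therefore at most $\min\{8k/(\sqrt n\,y^3),2nk^{-2}\}$, and the corresponding integral for the fourth term is $\ll1$.

The second claim follows by taking $\theta=2\sqrt n$, since $z_A^\ell$ increases with $\ell$.
\end{proof}

The event $(u,v)$ changes the number of leaves below the points of $A$ by
\[
\sigma_A=\sigma_A(u,v):=\1_{\{u\in A\}}-\1_{\{v\in A\}} .
\]
The next inequality lets us treat the orders one at a time.

\begin{lm}\label{chain}
For every pair $(u,v)$, every function $f$ and all real $x_A$
\[
\Big(\sum_Ax_A\nabla_{\sigma_A}f(|A|)\Big)^2\ll\sum_{A:\,\sigma_A\ne0}\omega_{|A|}^2\,\kappa_A^2\,x_A^2\;\Gamma f(|A|).
\]
\end{lm}

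\begin{proof}
The branches containing a given leaf are nested. Among those with order in $[2^m,2^{m+1})$, the $j$-th smallest has $\kappa_A\ge j$. Hence the sum of $\omega_{|A|}^{-2}\kappa_A^{-2}$ over all branches containing $u$ or $v$ is $\ll\sum_m\omega_{2^m}^{-2}\ll1$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Family sizes and the Gaussian field}\label{S3}

Put $w_k:=k(n-k)_+/(2n)$. The number of descendants of an ancestor in the present tree evolves, independently of the past, as a Markov chain $Z$ with generator $Q_nf(k)=w_k\Delta f(k)$. Let $p^n_s$ be its transition function. The critical branching process has generator $Qf(k)=\frac k2\Delta f(k)$ and forward equation
\begin{equation}\label{forward}
\partial_sp_s(k,j)=\tfrac{j-1}2\,p_s(k,j-1)+\tfrac{j+1}2\,p_s(k,j+1)-j\,p_s(k,j).
\end{equation}
For $j\ge1$ we write
\[
f_s:=p_s(\cdot,j),\qquad f^n_s:=p^n_s(\cdot,j),\qquad S:=n^{1/30}/i .
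\]

\begin{lm}\label{energy}
Let $|j-i|\le1$. Then $|f_s|_1=1$, $|f^n_s|_1\le1$ and
\begin{gather}
\int_0^\infty\sum_kk\,\omega_k^3\,\Gamma f_s(k)\,ds\ll1,\label{E1}\\
\int_S^\infty\sum_k\big(k\,\Gamma f_s(k)+w_k\Gamma f^n_s(k)\big)\,ds+\int_0^S\sum_kw_k\Gamma(f^n_s-f_s)(k)\,ds\ll n^{-1/60}.\label{E2}
\end{gather}
\end{lm}

\begin{proof}
The branching process started from one individual has at time $s$ the generating function
$F(z)=1-(1-z)/(1+\frac s2(1-z))$, see \cite[Chapter III]{AN72}. Its mean is $1$, its variance is $s$, and it survives with probability $2/(2+s)$. By reversibility $f_s(k)=\frac kjp_s(j,k)$. Therefore
\begin{equation}\label{moments}
\sum_kf_s(k)=1,\qquad\sum_kkf_s(k)=j+s,\qquad\sum_k\frac{f_s(k)}k\le\frac2{2+s},
\end{equation}
and $f_s$ has the generating function $zF(z)^{j-1}F'(z)$.

Let $|z|=1$, $g=1-\operatorname{Re}z$ and $B=1+(s+s^2/2)g$. Then $|F'(z)|=1/B$ and $|F(z)|^2=1-2sg/B$, so
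\[
|F(z)^{j-1}F'(z)|\le B^{-1}e^{-(j-1)sg/B}\le\big(1+(js+s^2/2)g\big)^{-1}.
\]
Averaging over the unit circle gives
\begin{equation}\label{sup}
|f_s|_2^2\le|f_s|_\infty\le(1+2js+s^2)^{-1/2}.
\end{equation}

Next we use $2f\Delta f=\Delta(f^2)-\Gamma f$ and $\partial_sf_s=Qf_s$. Let $\psi$ have polynomial growth and $\psi(0)=0$. As $f_s$ decays geometrically, locally uniformly in $s$, summation by parts gives
\begin{equation}\label{id}
\frac d{ds}\sum_k\frac{2\psi(k)}kf_s(k)^2=\sum_kf_s(k)^2\Delta\psi(k)-\sum_k\psi(k)\Gamma f_s(k).
\end{equation}
Take $\psi(k)=j+k^{3/2}j^{-1/2}$ for $k\ge1$. Then $k\omega_k^3\ll\psi(k)$, $\Delta\psi(k)\le Ck^{-1/2}$ and $2\psi(j)/j=4$. By \eqref{moments} and \eqref{sup},
\[
\sum_kf_s(k)^2k^{-1/2}\le|f_s|_\infty\Big(\sum_k\frac{f_s(k)}k\Big)^{1/2}\ll(1+s)^{-3/2}.
\]
Integrating \eqref{id} now proves \eqref{E1}. The choice $\psi(k)=k/2$ gives
\begin{equation}\label{iso}
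\int_t^\infty\sum_k\frac k2\,\Gamma f_s(k)\,ds=|f_t|_2^2,\qquad t\ge0 .
\end{equation}
Since $\Delta w=-1/n$ on $\{1,\dots,n-1\}$, the same computation for $Q_n$ gives $\int_S^\infty\sum_kw_k\Gamma f^n_s(k)\,ds\le|f^n_S|_2^2$.

It remains to compare $f^n$ with $f$. For $m\ge1$ we have $\frac d{ds}\sum_kp^n_s(k,m)=\sum_kp^n_s(k,m)\Delta w(k)$. The function $\Delta w$ is positive only at the absorbing state $n$, where it is at most $\frac12$. Hence $|f^n_s|_1\le1$, and $e^{sQ_n}$ has norm at most $1+s$ on $\ell^1$. By \eqref{forward} and \eqref{moments},
\[
|(Q_n-Q)f_s|_1\le\frac1n\sum_kk\,|\partial_sf_s(k)|\le\frac{2j(j+1+s)}n .
\]
Duhamel's formula yields, for $s\le S$,
\[
|f^n_s-f_s|_1\ll(1+S)\,S\,\frac{i(i+S)}n\ll i\,n^{-9/10}.
\]
Thus the second integral in \eqref{E2} is $\ll Sn\,i^2n^{-9/5}\le n^{-1/4}$. Together with \eqref{sup} we also get $|f_S|_2^2+|f^n_S|_2^2\ll n^{-1/60}$, which bounds the first integral.
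\end{proof}

The following lemma is the source of the quantity $R$.

\begin{lm}\label{hit}
Let $T\ge1/i$.

{\rm(i)} $\int_0^Tp^n_s(i,i)\,ds\gg T/R$.

{\rm(ii)} If $i<k\le i+\max\{1,R/32\}$ and $k\le n/4$, then $Z$ started at $k$ visits $i$ by time $T$ with probability $\gg1$.
\end{lm}

\begin{proof}
(i) As $T/R\le\min\{1,\sqrt{T/i}\}$, it suffices to prove the lower bound $\sqrt{T/i}$ for $T\le i$. Start the martingale $Z$ at $i$. Since $Q_nw=-w/n$, we have $\EE(Z_T-i)^2=i(n-i)(1-e^{-T/n})\asymp iT$. Also $\|\langle Z\rangle_T\|_2\le\int_0^T\|Z_s\|_2\,ds\ll iT$, so \eqref{BDG} gives $\|Z_T-i\|_4^2\ll iT$. By H\"older's inequality $\EE|Z_T-i|\gg\sqrt{iT}$. Dynkin's formula gives $\EE|Z_T-i|=2w_i\int_0^Tp^n_s(i,i)\,ds$, and $2w_i\le i$.

(ii) Let $d=k-i$. If $d=1$, then with probability $\gg1$ the first jump goes down and occurs before time $1/i$. Otherwise $d\le\max\{T,\sqrt{iT}\}/16$. The chain leaves the interval $(i,i+2d)$ at $i$ with probability $\frac12$. Before leaving, it makes on average $d-|m-k|\le m-i$ visits to the state $m$, where its jump rate is $2w_m\ge m/2$. The mean exit time is therefore at most $4d\min\{1,2d/i\}\le T/4$. By Markov's inequality the required probability is at least $\frac14$.
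\end{proof}

We now construct $G$. Let $W^{k,\sigma}$, $k\in\NN$, $\sigma=\pm1$, be independent two-sided Brownian motions, where $W^{k,\sigma}$ has variance $k/2$ per unit time. For this family, and for others indexed in the same way, we write
\[
\int g_s\cdot dW_s:=\sum_{k,\sigma}\int\nabla_\sigma g_s(k)\,dW^{k,\sigma}_s .
\]
Formulas \eqref{sup}--\eqref{iso} hold for every $j\ge1$, so we may define
\begin{equation}\label{defG}
G^j_t:=\int_{-\infty}^tp_{t-s}(\cdot,j)\cdot dW_s .
\end{equation}
Let $\1_j$ be the indicator function of $\{j\}$, and put $G^0:=0$.

\begin{prop}\label{OU}
The field \eqref{defG} has covariance \eqref{cov}, and it has a continuous version satisfying
\begin{equation}\label{sde}
G^j_t=G^j_0+\int_0^t\Big(\frac{j-1}2G^{j-1}_s+\frac{j+1}2G^{j+1}_s-jG^j_s\Big)ds+\int_0^t\1_j\cdot dW_s .
\end{equation}
In particular $(\ML_t)_{t\ge0}$ is a semimartingale with quadratic variation $2t$.
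\end{prop}

\begin{proof}
The derivation of \eqref{iso} applies to linear combinations of $p_s(\cdot,j)$ and $p_{s+t}(\cdot,m)$. Polarisation gives $\COV(G^j_0,G^m_t)=\sum_kp_0(k,j)p_t(k,m)=p_t(j,m)$ for $t\ge0$. Equation \eqref{sde} follows from \eqref{forward} and the stochastic Fubini theorem, and its right-hand side is continuous in $t$.

Since $p_t(1,1)=(2/(2+t))^2$, the process $G^1$ has the law of $\ML$. Its martingale part is $W^{2,-1}-W^{1,1}-W^{1,-1}$, which has variance $2$ per unit time. By Stricker's theorem $G^1$ is a semimartingale in its own filtration as well.
\end{proof}

\section{Coupling a Poisson process to the Moran model}\label{S4}

Let $I$ and $r$ be as in Theorem \ref{T2}. Let $I'\subseteq I$ contain one element from each dyadic interval met by $I$, and put
\[
\theta_k:=r\min_{m\in I'}\frac{k^2+m^2}{m\sqrt n}.
\]
This sequence is increasing. Since $\sum_{k\ge1}m/(k^2+m^2)\le\pi/2$, we have for every $i\in I$
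\begin{equation}\label{theta}
\theta_k\ge\frac{2k}{\sqrt n},\qquad\sum_{k\ge1}\frac1{\theta_k}\ll\sqrt n,\qquad\log\frac{\theta_k\sqrt n}k\ll\omega_k\log(2r).
\end{equation}

A \emph{mark} is a triple $\alpha=(k,\sigma,y)$ consisting of a \emph{channel} $(k,\sigma)\in\NN\times\{\pm1\}$ and a \emph{size} $y>0$. Let $\nu$ be the measure on marks which in the channel $(k,\sigma)$ equals
\[
4k\,y^{-3}\,\1_{\{\theta_k<y\le1\}}\,dy .
\]
It is finite and charges only channels with $k<\sqrt n/2$. For a pair $e=(u,v)$ and a mark $\alpha=(k,\sigma,y)$ put
\[
\Phi^\ell_e(f):=\sum_Az_A^\ell\,\nabla_{\sigma_A}f(|A|),\qquad\Psi_\alpha(f):=y\,\nabla_\sigma f(k).
\]
Thus, if $f(n)=0$, then $\Phi^\ell_e(f)$ is the jump of $\sum_Az_A^\ell f(|A|)$ caused by the event $e$. We add an empty pair and an empty mark, both denoted by $\partial$, with $\Phi^\ell_\partial=\Psi_\partial=0$.

A leaf lies in at most one branch of each order, so $|\Phi^\ell_e(f)|+|\Psi_\alpha(f)|\ll|f|_1$ for $\ell\le2$. A branch of order $k$ has $\sigma_A\ne0$ for $4nw_k$ pairs. Lemmas \ref{len} and \ref{chain} therefore give
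\begin{equation}\label{crude}
\Big\|\frac1{2n}\sum_e\Phi^\ell_e(f)^2\Big\|_2\ll(\log n)^3\sum_kw_k\Gamma f(k),\qquad0\le\ell\le2 .
\end{equation}

\begin{prop}\label{transport}
There is a finite measure $\gamma(de,d\alpha)$, depending measurably on the tree, with the following properties. Its first marginal gives mass $1/(2n)$ to each non-empty pair. Its second marginal equals $\nu$ on the non-empty marks. For all $i\in I$, $\frac12\le\ell\le2$ and all deterministic $f$,
\[
\Big\|\int\big(\Phi^\ell_e(f)-\Psi_\alpha(f)\big)^2\gamma(de,d\alpha)\Big\|_2\ll\log(2r)\sum_kk\,\omega_k^3\,\Gamma f(k).
\]
\end{prop}

\begin{proof}
We may let $\gamma$ depend on all the variables of Section \ref{S2}. Its conditional expectation given the labelled tree has the required marginals, and it satisfies the same bound by Jensen's inequality.

\medskip\noindent{\it Step 1: selecting one branch.}
Put $\zeta_A:=\eta_A\1_{\{\theta_{|A|}<\eta_A\le1\}}$. Call $A$ a \emph{candidate} for $(u,v)$ if $\zeta_A>0$ and $\sigma_A\ne0$, and give it the \emph{priority} $\rho_A:=\eta_A/\theta_{|A|}$. A candidate is \emph{selected} if its priority is strictly larger than that of every other candidate. This rule is symmetric in $u$ and $v$.

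The pair $e$ receives the provisional mark $\alpha(e):=(|A|,\sigma_A,\eta_A)$ if $A$ is selected, and $\alpha(e):=\partial$ if no branch is selected. Let $\delta_A$ be the proportion of $(u,v)\in A\times\{1,\dots,n\}$ for which $A$ is not selected. This includes all $(u,v)$ with $v\in A$.

We apply Lemma \ref{chain} with $x_A=z_A^\ell-\zeta_A+\zeta_A\1_{\{A\text{ not selected}\}}$ and sum over the pairs. This gives
\begin{equation}\label{step1}
\frac1{2n}\sum_e\big(\Phi^\ell_e(f)-\Psi_{\alpha(e)}(f)\big)^2\ll\sum_kk\,\omega_k^2\,\Gamma f(k)\sum_{|A|=k}\kappa_A^2\big((z_A^\ell-\zeta_A)^2+\zeta_A^2\delta_A\big).
\end{equation}

\medskip\noindent{\it Step 2: the branches which are not selected.}
We claim that, uniformly in $k$,
\begin{equation}\label{loss}
\Big\|\sum_{|A|=k}\kappa_A^2\,\zeta_A^2\,\delta_A\Big\|_2\ll1 .
\end{equation}
Fix an arc $A$ of size $k$. Condition on it being a branch and on the ideal heights of its outer teeth, and suppose that $\zeta_A>0$. The remaining ideal heights are independent, and each is at least $y$ with probability at most $2/(y\sqrt n)$. For the inner teeth this holds because the conditioning only makes them lower.

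Let $u\in A$ and $v\notin A$. If $A$ is not selected, then some other candidate $A'$ has $\eta_{A'}\ge\rho_A\theta_{|A'|}$. Both arcs have fewer than $\sqrt n/2$ leaves, so $A'$ has an outer tooth $a$ which is not an outer tooth of $A$. This is the $d$-th tooth to the left or to the right of $u$ or of $v$, for some $d\le|A'|$. Since $\theta$ is increasing, $\eta_a\ge\rho_A\theta_d$. By \eqref{theta} the conditional probability that such a tooth exists is at most
\[
4\sum_{d\ge1}\frac2{\sqrt n\,\rho_A\theta_d}\ll\frac1{\rho_A}.
\]
The pairs with $v\in A$ form a proportion $k/n\le\theta_k\le1/\rho_A$. Hence the conditional mean of $\delta_A$ is $\ll1/\rho_A$.

Now let $m\ge0$ and $y=2^m\theta_k<1$, and sum over the branches of order $k$ with $y<\zeta_A\le2y$. Put $K=\sum\kappa_A^4$ and $D=\sum\delta_A\le K$. By Lemma \ref{count} and \eqref{mean} we have $\|K\|_3\ll y^{-2}$, and we have just seen that $\EE D\ll2^{-m}y^{-2}$. Two applications of the Cauchy--Schwarz inequality give
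\[
\EE\Big(\sum\kappa_A^2\zeta_A^2\delta_A\Big)^2\ll y^4\,\EE(KD)\le y^4\,\EE(K^{3/2}D^{1/2})\le y^4(\EE K^3)^{1/2}(\EE D)^{1/2}\ll2^{-m/2}.
\]
Summing the $L^2$-norms over $m$ proves \eqref{loss}. By Lemma \ref{len}, \eqref{theta} and \eqref{loss}, the expression \eqref{step1} satisfies the bound of the proposition.

\medskip\noindent{\it Step 3: adjusting the sizes.}
Fix a channel $(k,\sigma)$ with $\theta_k<1$ and give each pair the mass $1/(2n)$. For $0\le y\le1$, the masses of the sizes above $y$ under the provisional marks and under $\nu$ are
\[
F_1(y)=\frac k2\sum_{|A|=k}(1-\delta_A)\1_{\{\zeta_A>y\}},\qquad F_2(y)=\frac k2\big(4\bar y^{-2}-4\big),\qquad\text{where }\bar y:=y\vee\theta_k .
\]
Add an atom at $0$ to the measure of smaller total mass so that the masses agree, and couple the two measures monotonically. Since $(y_1-y_2)^2\le|y_1^2-y_2^2|$ for $y_1,y_2\ge0$, the integral of the squared difference of the sizes is at most $\int_0^12y\,|F_1(y)-F_2(y)|\,dy$. Moreover
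\[
\frac2k\,|F_1(y)-F_2(y)|\le\sum_{|A|=k}\delta_A\1_{\{\zeta_A>y\}}+\big|N_k(\bar y)-4\bar y^{-2}\big|+\big|N_k(1)-4\big| .
\]
By \eqref{loss} and \eqref{conc}, that integral has $L^2$-norm
\[
\ll k+k\int_0^1y\big(\bar y^{-1}+\theta_k\bar y^{-3}\big)dy\ll k .
\]

To define $\gamma$, replace the size of each provisional mark by a new one, drawn from its conditional law under the monotone coupling. A new size $0$ stands for the empty mark. The mass which the coupling moves away from $0$ is assigned to the empty pair. The marginals are then as required. Passing from the provisional to the final marks costs $\ll\sum_kk\,\Gamma f(k)$ in $L^2$, which finishes the proof.
\end{proof}

Let $\gamma_t$ be this measure for the tree at time $t-$. When the event $e$ occurs at time $t$, we give it a mark with law $2n\gamma_t(\{e\}\times\cdot)$, using an independent uniform variable. In addition we create points $(t,\partial,\alpha)$, $\alpha\ne\partial$, with intensity $\gamma_t(\{\partial\}\times d\alpha)\,dt$. These are obtained by thinning an independent Poisson process of intensity $\nu(d\alpha)\,dt$.

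In the filtration generated by all these variables, the points $(t,e,\alpha)$ have compensator $\gamma_t(de,d\alpha)\,dt$. Hence the points $(t,\alpha)$ with $\alpha\ne\partial$ have the deterministic compensator $\nu(d\alpha)\,dt$. By Watanabe's characterisation \cite[Theorem II.4.8]{JS03} they form a Poisson process. Let $\Lambda^{k,\sigma}$ be the compensated sum of the sizes in the channel $(k,\sigma)$. Then the $\Lambda^{k,\sigma}$ are \emph{independent} centred L\'evy processes.

\section{Contribution of long branches}\label{S5}

The length of order $i$ above height $1$ at time $t$ is at most
\[
V_t:=\sum_{|A|=i}(h_A-1)_+ ,
\]
where the sum is taken in the tree at time $t$.

\begin{prop}\label{upper}
We have $\EE V_0\ll1$, and $\PP(\sup_{0\le t\le T}V_t>x)\ll R/x^2$ for all $T\ge1/i$ and $x>0$.
\end{prop}

\begin{proof}
Lemma \ref{count}(ii) gives $\EE\widehat N_i(y)\ll y^{-2}$, which implies the first claim.

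Let $t_*$ be the first time $t\ge0$ at which some branch of order $i$ has $h_A\ge x/12$. Choose a point on that branch at a height above $x/24$. By the strong Markov property this ancestor has $i$ descendants at time $t_*+s$ with probability $p^n_s(i,i)$, and in that case $\widehat N_i(x/24)\ge1$ at this time. By stationarity,
\[
\PP(t_*\le T)\int_0^Tp^n_s(i,i)\,ds\le2T\,\PP\big(\widehat N_i(x/24)\ge1\big)\ll\frac T{x^2}.
\]
Lemma \ref{hit}(i) yields $\PP(t_*\le T)\ll R/x^2$.

Let $K_t$ be the number of branches of order $i$ with $h_A>1$ at time $t$. Let $h^*_t$ be the seventh largest of their final heights, or $0$ if $K_t<7$, and put $\Theta_t:=K_th^*_t$. For $t<t_*$ we have $V_t\le x/2+\Theta_t$. By Lemma \ref{count}(ii) all moments of $K_0$ are bounded and $\PP(h^*_0>y)\ll y^{-6}$. H\"older's inequality gives $\EE((1+K_0)\Theta_0^4)\ll1$.

If neither $u$ nor $v$ lies in $A$, then $A$ is still a branch after the event $(u,v)$, and $h_A$ has not decreased. So $\Theta$ can decrease only at events involving a leaf of one of the $K_{t-}$ branches, and these have rate at most $iK_{t-}$. If $\Theta$ exceeds $x/2$ somewhere in $[0,T]$, then either $\Theta_T>x/2$ or such an event occurs while $\Theta_{t-}>x/2$. Therefore
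\[
\PP\Big(\sup_{0\le t\le T}\Theta_t>\frac x2\Big)\le\PP\Big(\Theta_0>\frac x2\Big)+iT\,\EE\Big(K_0;\,\Theta_0>\frac x2\Big)\ll\frac{iT}{x^4}\le\Big(\frac R{x^2}\Big)^2 .
\]
The claim is trivial for $R>x^2$, so this completes the proof.
\end{proof}

\begin{prop}\label{lower}
Let $T\ge1/i$ and $0<x\le\sqrt n$. With probability $\gg\min\{1,R/x^2\}$ the process $Y^i$ has a jump larger than $2x$ in $(0,T]$.
\end{prop}

\begin{proof}
Put $y=\max\{4x,y_0\}\le4\sqrt n$. Here $y_0\ge4$ is a large absolute constant, on which the implied constants in the following steps do not depend. Since $R\le2$ for $T=1/i$, we may decrease $T$ and assume $R\le y^2$. It then suffices to find a jump larger than $y/2$ with probability $\gg R/y^2$.

\medskip\noindent{\it Step 1: the coalescence times.}
Let $j=\lceil\sqrt n/(4y)\rceil$. We have $\PP(J(2y)>j)=\PP(\tau_j>2y/\sqrt n)\gg1$. For $j$ above an absolute constant this follows from \eqref{tau} and Chebyshev's inequality, and for bounded $j$ from $\PP(X_{j+1}>8)\gg1$. Lemma \ref{teeth}(i) gives $\EE J(y)\ll\sqrt n/y$. Hence, for a large absolute constant $C_1$, the event
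\[
\{J(2y)>j,\ J(y)\le C_1\sqrt n/y\}
\]
has probability $\gg1$. In the next step we condition on times $(\tau_m)$ belonging to it.

\medskip\noindent{\it Step 2: a long branch at time $0$.}
Let $d=\max\{1,\lfloor\varepsilon R\rfloor\}$ with $\varepsilon=1/(32C_1)$. For $y_0\ge8C_1$,
\[
(i+d)J(y)\le(2\sqrt n+\varepsilon y^2)\,C_1\sqrt n/y\le n/2 .
\]
As $J(y)\ge2$, this also gives $i+d\le n/4$. Let $N$ be the number of arcs of size in $(i,i+d]$ whose outer teeth are higher than $2y$ and whose inner teeth are not higher than $y$. Each of them is a branch of length greater than $y$. The teeth are arranged uniformly, so
\[
\EE N\ge nd\,\frac{(J(2y))_2}{(n)_2}\Big(1-\frac{(i+d)J(y)}n\Big)\gg\frac d{y^2}.
\]
Two different such arcs are disjoint and have three or four outer teeth in total. Thus
\[
\EE N^2\le nd\Big(\frac{J(y)}n\Big)^2+2nd^2\Big(\frac{J(y)}n\Big)^3+n^2d^2\Big(\frac{J(y)}n\Big)^4\ll\frac d{y^2}+\frac{d^2}{y^4}\ll\frac d{y^2}.
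\]
Hence $\PP(N\ge1)\ge(\EE N)^2/\EE N^2\gg R/y^2$. By Step 1 this holds also without the conditioning.

\medskip\noindent{\it Step 3: the jump.}
By Lemma \ref{hit}(ii) the family of such a branch reaches size $i$ by time $T$ with probability $\gg1$. So with probability $\gg R/y^2$ there is an event $(u,v)$ in $(0,T]$ at which a branch $A$ of order $i+1$ and length greater than $y$ has $v\in A$ and $u\notin A$. Its length is added to $Y^i$. The only losses come from the at most two branches of order $i$ containing $u$ or $v$. The jump therefore exceeds $y/2$ unless one of these, say $A'$, has $h_{A'}>y/4$.

We bound the mean number of such exceptional events in $(0,T]$. There are at most $4n$ pairs of arcs $(A,A')$ which are nested or adjacent. Each has three distinct outer teeth and allows at most $(i+1)n$ pairs $(u,v)$. There are at most $n^2$ disjoint non-adjacent pairs of arcs. Each has four outer teeth and allows $i(i+1)$ pairs $(u,v)$. By stationarity and Lemma \ref{teeth}(i) the mean number is
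\[
\ll\frac Tn\Big(\frac{n^2i}{(y\sqrt n)^3}+\frac{n^2i^2}{(y\sqrt n)^4}\Big)\ll\frac T{y^3}\le\frac1{y_0}\cdot\frac R{y^2}.
\]
For large $y_0$ this is less than half of the lower bound just obtained.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}

If $Y^i$ has a jump larger than $2x$, then its supremum distance from every continuous function exceeds $x$. Part (ii) therefore follows from Proposition \ref{lower}. We turn to part (i) and let $i\in I$.

\subsection{Preliminaries}

For $-\sqrt n\le t\le1$ put $\ell(t):=1+t/\sqrt n$ and, in the tree at time $t$,
\[
U^j_t:=\sum_{|A|=j}z_A^{\ell(t)},\qquad1\le j<n .
\]
This is the part of $Y^j_t$ formed by ancestors who lived after time $-\sqrt n$. We write $\int g_s\cdot dM_s$ for the compensated sum of $\Phi_e^{\ell(s)}(g_s)$ over the reproduction events $(s,e)$, evaluated in the tree at time $s-$.

Between events $U^1$ grows at speed $\sqrt n$ and the other $U^j$ are constant. At an event $U^j$ jumps by $\Phi_e^{\ell(s)}(\1_j)$. A branch of order $k$ gains a leaf at rate $w_k$ and loses one at the same rate. Thus, with $U^0=U^n=0$,
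\begin{equation}\label{eqU}
dU^j_t=\big(\sqrt n\,\1_{\{j=1\}}+w_{j-1}U^{j-1}_t+w_{j+1}U^{j+1}_t-2w_jU^j_t\big)dt+\1_j\cdot dM_t .
\end{equation}
This finite linear system starts from $0$ at time $-\sqrt n$, and its matrix is the transpose of $Q_n$. Variation of constants gives
\begin{equation}\label{conv}
U^j_t-\EE U^j_t=\int_{-\sqrt n}^tp^n_{t-s}(\cdot,j)\cdot dM_s .
\end{equation}

\subsection{From Poisson to Gaussian noise}

We use the following case of a theorem of Sakhanenko \cite{Sa85}, also stated in \cite[Theorem 9.6]{GLP}. Independent centred variables $\chi_1,\dots,\chi_N$ can be coupled with independent centred normal variables $\chi'_1,\dots,\chi'_N$ of the same variances such that
\begin{equation}\label{sakh}
\EE\max_{m\le N}\Big|\sum_{j\le m}(\chi_j-\chi'_j)\Big|^4\ll\sum_{j\le N}\EE\chi_j^4 .
\end{equation}

\begin{lm}\label{gauss}
The Brownian motions $W^{k,\sigma}$ can be constructed on an extension of the probability space such that for all $i\in I$, $t\in\RR$ and $j\ge1$ with $|j-i|\le1$
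\[
\Big\|\int_{t-S}^tf_{t-s}\cdot d(\Lambda-\sqrt\lambda W)_s\Big\|_4^2+\Big\|\sup_{t\le t'\le t+1/i}\Big|\int_t^{t'}\1_i\cdot d(\Lambda-\sqrt\lambda W)_s\Big|\Big\|_4^2\ll\log(2r).
\]
\end{lm}

\begin{proof}
Put $\lambda_k:=8\log_+(1/\theta_k)$. The increments of $\Lambda^{k,\sigma}$ and $\sqrt{\lambda_k}\,W^{k,\sigma}$ have equal variances. If $\lambda_k=0$, we take $W^{k,\sigma}$ independent of everything else.

Otherwise cut the time axis into blocks of length $1/k$, and each block into $N\ge\lambda_k^2$ equal cells. The increment of $\Lambda^{k,\sigma}$ over a cell has variance $\lambda_k/(2N)$ and fourth cumulant at most $2/N$. The fourth moments of the increments over the cells of a block therefore add up to at most $3$. Apply \eqref{sakh} and fill in Brownian bridges. By Doob's inequality, the fourth moments of the oscillations of both processes within the cells also have a bounded sum. Hence the oscillation of
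\[
E^{k,\sigma}:=\Lambda^{k,\sigma}-\sqrt{\lambda_k}\,W^{k,\sigma}
\]
over a block has $L^4$-norm $\ll1$. We carry this out independently for all blocks and channels, sampling $W$ from its conditional law given $\Lambda$.

The integral $\int_{t-S}^tf_{t-s}\cdot dE_s$ is a sum of independent centred terms, one for each channel and each block meeting $[t-S,t]$. Put $g(s)=\nabla_\sigma f_s(k)$. The lags $t-s$ belonging to one block lie in an interval $B\subset[0,\infty)$ of length $1/k$, and these intervals can be chosen to cover almost every point at most twice. By integration by parts, the squared $L^4$-norm of the corresponding term is
\[
\ll\Big(\sup_B|g|+\int_B|g'|\Big)^2\ll\int_B\big(k\,g^2+k^{-1}(g')^2\big).
\]
The backward equation gives $(\partial_sf_s(k))^2\le k^2\Gamma f_s(k)$. By \eqref{BDG} and \eqref{E1} we conclude that
\[
\Big\|\int_{t-S}^tf_{t-s}\cdot dE_s\Big\|_4^2\ll\int_0^\infty\sum_kk\,\Gamma f_s(k)\,ds\ll1 .
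\]

It remains to replace $\lambda_k$ by $\lambda=8\log_+(\sqrt n/i)$. By \eqref{theta},
\begin{equation}\label{lam}
(\sqrt{\lambda_k}-\sqrt\lambda)^2\le|\lambda_k-\lambda|\le8\Big|\log\frac{\theta_k\sqrt n}i\Big|\ll\omega_k\log(2r).
\end{equation}
The resulting error is a centred normal variable, and its variance is $\ll\log(2r)$ by \eqref{E1}. This bounds the first term of the lemma.

The second term involves at most four channels, all with $|k-i|\le1$, and at most three blocks in each. It is controlled by the bound on the oscillation of $E^{k,\sigma}$ together with \eqref{lam} and Doob's inequality.
\end{proof}

We define $G$ from these Brownian motions by \eqref{defG}. This is the coupling of Theorem \ref{T2}. It depends only on $n$, $I$ and $r$.

\subsection{Completion of the proof}

For $j\ge1$ with $|j-i|\le1$ put $D^j_t:=U^j_t-\EE U^j_t-\sqrt\lambda\,G^j_t$, with the same $\lambda=4\log(n/i^2)$ for each $j$. Let $0\le t\le1$. By \eqref{conv} and \eqref{defG},
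\begin{align*}
D^j_t={}&\int_{-\sqrt n}^{t-S}f^n_{t-s}\cdot dM_s+\int_{t-S}^t(f^n_{t-s}-f_{t-s})\cdot dM_s+\int_{t-S}^tf_{t-s}\cdot d(M-\Lambda)_s\\
&+\int_{t-S}^tf_{t-s}\cdot d(\Lambda-\sqrt\lambda W)_s-\sqrt\lambda\int_{-\infty}^{t-S}f_{t-s}\cdot dW_s .
\end{align*}
The first three terms are terminal values of martingales with jumps $\ll1$. We estimate their predictable variations in $L^2$ by Minkowski's inequality, using that the tree at each fixed time is an $n$-coalescent.

For the first two terms, \eqref{crude} and \eqref{E2} give the bound $(\log n)^3n^{-1/60}\ll1$. The third has predictable variation
\[
\int_{t-S}^t\int\big(\Phi_e^{\ell(s)}(f_{t-s})-\Psi_\alpha(f_{t-s})\big)^2\gamma_s(de,d\alpha)\,ds ,
\]
and $\frac12\le\ell(s)\le2$ in this range. By Proposition \ref{transport} and \eqref{E1} its $L^2$-norm is $\ll\log(2r)$. The fourth term is covered by Lemma \ref{gauss}. The fifth is normal with variance $\ll\lambda n^{-1/60}\ll1$, by \eqref{E2}. With \eqref{BDG} we obtain
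\begin{equation}\label{fixed}
\|D^j_t\|_4^2\ll\log(2r),\qquad0\le t\le1 .
\end{equation}

To pass to the supremum, we subtract $\sqrt\lambda$ times \eqref{sde} from the centred form of \eqref{eqU}. Since $|w_j-j/2|=j^2/(2n)$, this gives
\[
|D^i_t-D^i_0|\ll\sum_{j\ge1,\,|j-i|\le1}\int_0^t\Big(i\,|D^j_s|+\frac{i^2\sqrt\lambda}n|G^j_s|\Big)ds+\Big|\int_0^t\1_i\cdot d(M-\Lambda)_s\Big|+\Big|\int_0^t\1_i\cdot d(\Lambda-\sqrt\lambda W)_s\Big| .
\]
Take the supremum over $0\le t\le1/i$. The first term is controlled by \eqref{fixed} and $i\sqrt\lambda/n\ll1$. For the second we use Proposition \ref{transport} and \eqref{BDG}, noting that $\sum_kk\omega_k^3\Gamma\1_i(k)\ll i$. The third is covered by Lemma \ref{gauss}. Hence
\[
\Big\|\sup_{0\le t\le1/i}|D^i_t|\Big\|_4^2\ll\log(2r).
\]

For $0\le t\le1$ we have $0\le Y^i_t-U^i_t\le V_t$. Since $\EE Y^i_t=2\sqrt n/i$, the quantity
\[
\Xi_t:=\Big(\Big|Y^i_t-\frac{2\sqrt n}i-\sqrt\lambda\,G^i_t\Big|-V_t\Big)_+
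\]
is at most $|D^i_t|+\EE V_0$. As $\EE V_0\ll1$, we get
\begin{equation}\label{window}
\EE\sup_{t_0\le t\le t_0+1/i}\Xi_t^4\ll\log^2(2r)
\end{equation}
for $t_0=0$. The coupling does not involve the function $\ell(\cdot)$, and Proposition \ref{transport} and Lemma \ref{gauss} apply at all times. Cutting the tree at time $t_0-\sqrt n$ instead of $-\sqrt n$ therefore gives \eqref{window} for every $t_0$.

Now cover $[0,T]$ by $\lceil iT\rceil\le2R^2$ such intervals. By \eqref{window}, Markov's inequality and Proposition \ref{upper}, the probability in \eqref{main} is at most
\[
\PP\Big(\sup_{0\le t\le T}V_t>\frac x2\Big)+\PP\Big(\sup_{0\le t\le T}\Xi_t>\frac x2\Big)\ll\frac R{x^2}+\Big(\frac{R\log(2r)}{x^2}\Big)^2 .
\]
It is also at most $1$, so \eqref{main} follows. This proves Theorem \ref{T2}. Theorem \ref{T1} follows as well, because $T\le R\le2T$ for $i=1$. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
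Apply Theorem \ref{T2} with $I=\{i\}$ and $x=\varepsilon\sqrt\lambda$, where $0<\varepsilon\le1$ and hence $x\le\sqrt n$. By (i), $\pi_T\le\varepsilon$ whenever $\varepsilon^3\ge CR/\lambda$. By (ii), $\pi_T<\varepsilon$ forces $\varepsilon\ge c\min\{1,R/(\varepsilon^2\lambda)\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The coalescent and $G$ are both stationary, so it suffices to consider windows starting at $0$. Part (i) follows from \eqref{main} with $I=\{1,\dots,m\}$.

For (ii) take $T=T'/i$ with $T'\ge1$ fixed. Then $R$ is bounded and $\lambda\to\infty$, so by Corollary \ref{C1} we may replace $\widehat\ML^{n,i}_{t/i}$ by the Gaussian process $G^i_{t/i}$. As $i\to\infty$, its covariance $p_{|t|/i}(i,i)$ tends to the return probability $e^{-|t|}I_0(t)$ of the simple random walk with jump rate $1$. Moreover
\[
\EE(G^i_{t/i}-G^i_0)^2=2\big(1-p_{|t|/i}(i,i)\big)\le2|t| .
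\]
These Gaussian processes are therefore tight in the space of continuous paths, by Kolmogorov's criterion.
\end{proof}

\end{document}
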